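\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lmm}[prp]{Lemma}
\newtheorem{mythm}{Theorem}
\newtheorem{mycrl}[mythm]{Corollary}

\def\ba{\mathbf a}
\def\lr#1{\langle#1\rangle}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\bP{\mathbb P}
\def\bE{\mathbb E}
\def\bS{\mathbb S}
\def\cO{\mathcal O}
\def\cX{\mathcal X}
\def\cZ{\mathcal Z}
\def\cV{\mathcal V}
\def\cD{\mathcal D}
\def\M{\overline{\mathfrak M}}
\def\QM{\overline{\mathfrak Q}}
\def\hb{\hbar}
\def\si{\sigma}
\def\eps{\varepsilon}
\def\ev{\mathrm{ev}}
\def\vir{\mathrm{vir}}
\def\rel{\mathrm{rel}}
\def\nd{\mathrm d}
\def\Tr{\operator@tr}
\def\Tr{\operatorname{Tr}}

\begin{document}

\title{The Heights of Rational and Elliptic Curves\\
on Calabi-Yau Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
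\maketitle

\begin{abstract}
\noindent
We prove mirror formulas, in all degrees, for the virtual sums of the heights of
rational and elliptic curves on Calabi-Yau complete intersections over~$\C(t)$.
For threefolds, the Beilinson-Bloch heights of the rational curves
are given by the logarithm of the fundamental period and the mirror map,
while the naive heights also detect the conifold discriminant of the mirror.
The virtual sums are sums of actual heights under a finiteness condition
of Clemens type, which is not proved here.
\end{abstract}

\tableofcontents

\section{Mirror Symmetry Formulas}
\label{intro_sec}

Mirror symmetry determines the virtual numbers of rational and elliptic curves on
a projective Calabi-Yau complete intersection.
The genus~0 prediction of~\cite{CDGP} is established in~\cite{Gi} and~\cite{LLY}.
The genus~1 prediction of~\cite{BCOV} is established in~\cite{Z}
and extended to all multi-degrees in~\cite{Po}; a second proof appears in~\cite{KL}.
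Over a global field, each of the curves being counted also has a height.
By analogy with the Gross-Zagier formula, one may ask whether the sums of these heights
are again the coefficients of a distinguished function.
We show that over $\C(t)$ they are, and that the function is hypergeometric.

Fix integers $a_1,\ldots,a_l\ge2$ and $c\ge1$, and put
$$n\equiv\sum_{k=1}^la_k,\qquad m\equiv n-1-l,\qquad
\lr\ba\equiv\prod_{k=1}^la_k,\qquad \ba^\ba\equiv\prod_{k=1}^la_k^{a_k},\qquad
\si\equiv\frac{c}{a_l}\,.$$
We assume that $m\ge1$.
Let $b_1=\ldots=b_{l-1}=0$ and $b_l=c$, and let
$$\cX\subset\bP^{n-1}\times\bP^1$$
be a smooth complete intersection of bidegrees $(a_1,b_1),\ldots,(a_l,b_l)$.
A smooth fiber~$X$ of the projection $\pi\colon\cX\to\bP^1$
is a Calabi-Yau $m$-fold, and $c$ is the degree of $\pi_*\omega_{\cX/\bP^1}$.
We write $H$ and~$\tau$ for the hyperplane classes of the two factors.
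The virtual vertical tangent bundle $T_\pi$ has total Chern class
$(1+H)^n/\prod_k(1+a_kH+b_k\tau)$. Let
$$\chi\equiv\chi(X),\qquad \nu\equiv\chi(\cX)-2\chi(X),\qquad
\eps\equiv\int_\cX H\,c_m(T_\pi).$$
For a Lefschetz pencil, $(-1)^{m+1}\nu$ is the number of singular fibers.

By the degree~$d$ GW-invariants of $\cX$ we will mean those of bidegree~$(d,0)$. Define
\begin{gather}
E_d\equiv24\big(2N_1^d(X)-N_1^d(\cX)\big),\qquad
T_d\equiv\int_{[\M_{0,2}(\cX,d)]^\vir}\delta,\qquad
\hat h_d\equiv E_d-T_d,\label{dfn_e}\\
\hbox{where}\qquad
\delta\equiv\frac1{\lr\ba}\Big(\sum_{i+j=m}\ev_1^*H^i\,\ev_2^*H^j
-\si\tau\!\!\!\sum_{i+j=m-1}\!\!\!\ev_1^*H^i\,\ev_2^*H^j\Big)\notag
\end{gather}
is the ambient part of the relative diagonal.
As explained below, $E_d/24$ is the virtual sum of the Faltings heights
of the elliptic curves on the generic fiber.
If $m=3$, $\hat h_d$ is the virtual sum of the Beilinson-Bloch heights
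of its rational curves.

With $\mathsf H_r\equiv1+\frac12+\ldots+\frac1r$ and
$\gamma_d\equiv\prod_k(a_kd)!/(d!)^n$, let
\begin{equation}\label{series_e}
I_0\equiv\sum_{d\ge0}\gamma_dq^d,\qquad
J\equiv\frac1{I_0}\sum_{d\ge1}\gamma_dq^d\sum_{k=1}^la_k(\mathsf H_{a_kd}-\mathsf H_d),\qquad
K\equiv\frac{c}{I_0}\sum_{d\ge1}\gamma_d\mathsf H_{a_ld}\,q^d.
\end{equation}
The \textsf{mirror map} is $Q\equiv q\,e^{J(q)}$.

\begin{mythm}\label{main_thm}
For every family $\cX$ as above,
\begin{align}
\sum_{d\ge1}E_dQ^d&=-c\log(1-\ba^\ba q)-\nu\log I_0-\eps J-\chi K,\label{E_e}\\
\sum_{d\ge1}T_dQ^d&=-c\log(1-\ba^\ba q)-\si J-(m+1)K,\label{T_e}\\
\sum_{d\ge1}\hat h_dQ^d&=-\nu\log I_0-(\eps-\si)J-(\chi-m-1)K.\label{hat_e}
\end{align}
\end{mythm}

For a pencil of plane cubics, $\nu=12$, $\eps=-3$, and $\chi=0$.
The rational elliptic surface~$\cX$ satisfies $N_1^d(\cX)=N_1^d(X)$,
and so~\eqref{E_e} becomes
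$$\sum_{d\ge1}N_1^d(X)Q^d=\frac18J-\frac1{24}\log(1-27q)-\frac12\log I_0\,,$$
in agreement with~\cite{Z} and~\cite{Po}.

For the remainder of this section, $m=3$.
Let $N_d$ be the degree~$d$ genus~0 invariant of~$X$ and
$$h_d\equiv\int_{[\M_{0,1}(\cX,d)]^\vir}\ev_1^*H^2.$$
The string and divisor relations give
\begin{equation}\label{Th_e}
\lr\ba\,T_d=2d\,h_d-\si d^2N_d.
\end{equation}
The numbers $h_d$ and $\hat h_d$ are sums of actual heights under the following condition.
\begin{itemize}
\item[$(\mathrm F_d)$] The map $\pi$ has finitely many critical points.
Each fiber contains finitely many rational curves of degree at most~$d$,
and none of these passes through a critical point.
\end{itemize}
Suppose $(\mathrm F_d)$ holds.
The genus~0 degree~$d$ stable maps to the geometric generic fiber
then have finitely many image cycles~$Z$.
We denote by $\mu(Z)$ the contribution to~$N_d$ of the maps with image~$Z$.
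Each $Z$ is defined over the function field of a smooth curve~$B$ finite over~$\bP^1$,
and its closure~$\cZ$ is a 2-cycle in the smooth locus of $\cX\times_{\bP^1}\!B$.
There is a unique class of the form $\cZ_0=\cZ-\alpha H^2-\beta H\tau$
that is orthogonal to $H^2$ and~$H\tau$. Set
$$h(Z)\equiv\frac{H^2\cdot\cZ}{[B:\bP^1]}\,,\qquad
\hat h(Z)\equiv\frac{\cZ_0\cdot\cZ_0}{[B:\bP^1]}\,.$$
The first number is the \textsf{naive height} of~$Z$.
For a Lefschetz pencil, the second is, up to the choice of sign,
the geometric \textsf{Beilinson-Bloch height} \cite{Be,Bl}
of the homologically trivial cycle $Z-dH^2/\lr\ba$.

\begin{mycrl}\label{GZ_crl}
If $m=3$ and $(\mathrm F_d)$ holds, then
$\sum_Z\mu(Z)h(Z)=h_d$, and $\sum_Z\mu(Z)\hat h(Z)$ is the coefficient of~$Q^d$ in
$$-\nu\log I_0+(\si-\eps)J+(4-\chi)K.$$
For a pencil of quintics, this series is $-1280\log I_0+\frac{1076}5J+204K$.
\end{mycrl}

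Table~\ref{quintic_tab} lists the first values for a pencil of quintics,
after the $k$-fold covers are removed with the weight~$k^{-3}$.
The first two columns can be checked classically.
Suppose a smooth surface is swept out by $r$ embedded genus~0 curves
of degree~$d$ in each fiber, with total naive height~$h$ and $s$ nodes in all.
Its normal bundle in $\cX\times_{\bP^1}\!B$ then has $c_2=10h+(5d+2)r-2s$.
For lines, $s=0$ and Schubert calculus on $G(2,5)$ gives $h=4975$;
the result is~$69875$.
For conics, the double point formula for the surface of lines gives $s=2727375$;
with the value of $h$ in the table, the result is~$29293500$.
These are the numbers $E_1$ and $E_2-E_1/2$ provided by~\eqref{E_e}.

\begin{table}[t]\centering
{\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c||c|c|c}
\hline
$d$&1&2&3\\ \hline
number of curves&2875&609250&317206375\\
sum of $h$&4975&2743725&2478494725\\
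sum of $\hat h$&68000&27196000&22054544000\\ \hline
\end{tabular}}
\caption{Virtual counts and heights of rational curves in a pencil of quintics}
\label{quintic_tab}
\end{table}

One might expect the average height of a rational curve to be linear in its degree.
The next statement shows that the height series are more singular
at the conifold point than this would allow.

\begin{mythm}\label{growth_thm}
Let $m=3$ and $\ell\equiv-\log(1-\ba^\ba q)$.
The mirror map is a real-analytic diffeomorphism from $[0,1/\ba^\ba)$
onto an interval $[0,Q_*)$ with $Q_*<1$.
The three series below continue analytically along this interval and satisfy
\begin{gather*}
\sum_{d\ge1}d^2N_dQ^d=O(1),\qquad
\sum_{d\ge1}d\,h_dQ^d=\frac{c\lr\ba}2\,\ell+O(1),\qquad
\sum_{d\ge1}d\,\hat h_dQ^d\sim\frac{c\,(4-\chi)}{2|\log Q_*|}\,\ell
\end{gather*}
as $Q\to Q_*$.
\end{mythm}

\begin{mycrl}\label{growth_crl}
Let $m=3$. If $N_d\ge0$ for all $d$, then neither $h_d$ nor $\hat h_d$ is $O(dN_d)$.
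If $(\mathrm F_d)$ holds for all~$d$ and $\mu(Z)\ge0$ for all~$Z$,
then $h(C)/\deg C$ is unbounded as $C$ ranges over
the irreducible rational curves on the geometric generic fiber.
\end{mycrl}

The scope of these results is limited.
Theorems~\ref{main_thm} and~\ref{growth_thm} are unconditional,
but they concern virtual numbers.
Condition $(\mathrm F_d)$ for all~$d$ strengthens the Clemens conjecture,
and we prove neither it nor the positivity assumed in Corollary~\ref{growth_crl}.
Nothing is proved over number fields.

The tools we use are not new.
The passage to elliptic quasimaps follows~\cite{KL} and relies on
the wall-crossing formula of~\cite{CK} and~\cite{Zh}.
The same route is taken for Calabi-Yau fibrations in~\cite{Lho},
the work closest to~\eqref{E_e}, and for Fano complete intersections in~\cite{GZZ}.
The comparison of absolute and relative virtual classes is modeled on
the treatment of K3 pencils in~\cite{MP}, and the use of the diagonal
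on the meeting numbers of~\cite{KP}.
Our contribution is the height formula~\eqref{hat_e}, in which the discriminant cancels,
together with its interpretation and Theorem~\ref{growth_thm}.

\section{Outline of the proof}
\label{outline_sec}

Equation~\eqref{hat_e} is the difference of~\eqref{E_e} and~\eqref{T_e}.
We prove~\eqref{E_e} in Section~\ref{qm_sec} by reducing it to B\'ezout's theorem
for sections of a line bundle on one elliptic curve.
The left-hand side of~\eqref{T_e} is the trace of an operator on a Frobenius algebra
over the dual numbers.
We compute this trace in Section~\ref{trace_sec} by applying Liouville's formula
to a differential equation obtained in Section~\ref{hg_sec};
the latter section also contains the estimates needed for Theorem~\ref{growth_thm}.
Corollary~\ref{GZ_crl} follows from~\eqref{hat_e} and the next lemma.
We denote by $\bE$ the Hodge line bundle in genus~1 and set $\lambda\equiv c_1(\bE)$.

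\begin{lmm}\label{height_lmm}
Suppose $m=3$ and $(\mathrm F_d)$ holds.
The space $\M_{1,0}(\cX,d)$ then carries a one-dimensional virtual class
$[\M_{1,0}(\cX,d)]^\rel$ relative to~$\bP^1$, and
$$E_d=24\int_{[\M_{1,0}(\cX,d)]^\rel}\lambda,\qquad
h_d=\sum_Z\mu(Z)h(Z),\qquad \hat h_d=\sum_Z\mu(Z)\hat h(Z).$$
\end{lmm}

\begin{proof}
The relative deformation complex of a map $f\colon C\to\cX$ is
$$R\Gamma\big(C,[f^*T\cX\to f^*\pi^*T\bP^1]\big).$$
Its $H^2$ is the $H^1$ of a sheaf supported on the preimage of the critical set of~$\pi$.
If $C$ is of genus~1, unmarked, and $f$ is stable, then
every maximal connected contracted subcurve of~$C$
meets a non-contracted rational component.
By~$(\mathrm F_d)$, this preimage is therefore finite.
Thus, $H^2=0$ and the relative class is defined.
The absolute obstruction theory differs from the one induced by the relative theory
by the line bundle with fibers $H^1(C,\cO_C)\otimes T\bP^1$. Hence,
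$$[\M_{1,0}(\cX,d)]^\vir=(2\tau-\lambda)\cap[\M_{1,0}(\cX,d)]^\rel.$$
Since the degree of $\tau$ on the relative class is $N_1^d(X)$, the first identity follows.

On the stack of prestable genus~1 curves, $12\lambda$ is the divisor of non-separating nodes.
All components of a curve with such a node are rational,
and so its image lies in the locus where $\pi$ is smooth.
Over this locus, the diagonal $\Delta\colon\cX\to\cX\times_{\bP^1}\!\cX$
is a regular embedding.
The gluing map has degree~2, and the relative and absolute classes agree in genus~0.
The splitting axiom thus gives
\begin{equation}\label{diag_e}
E_d=\deg\Delta^![\M_{0,2}(\cX,d)]^\vir.
\end{equation}

Write the 1-cycle $[\M_{0,0}(\cX,d)]^\vir$ as $\sum_ir_i[B_i]$,
where $r_i\in\Q$ and each $B_i$ is a smooth projective curve mapping to the moduli stack.
Let $\cZ_i$ be the pushforward to $\cX\times_{\bP^1}\!B_i$
of the universal curve over~$B_i$.
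The virtual classes with marked points are flat pullbacks of the unmarked one.
By~\eqref{diag_e},
$$E_d=\sum_ir_i\,\cZ_i\cdot\cZ_i,\qquad h_d=\sum_ir_i\,H^2\cdot\cZ_i.$$
If $B_i$ lies over a point of~$\bP^1$, then $(\mathrm F_d)$ implies that
$\cZ_i$ is the product of $B_i$ with a fixed 1-cycle, and both summands vanish.
The remaining terms of $\sum_ir_i[B_i]$ restrict to the virtual class
of the generic fiber. It follows that
$$E_d=\sum_Z\mu(Z)\frac{\cZ\cdot\cZ}{[B:\bP^1]}\,,\qquad h_d=\sum_Z\mu(Z)h(Z).$$
On $\cX$, we have $H^4=\si\lr\ba$, $H^3\tau=\lr\ba$, and $\tau^2=0$. Therefore,
$$\hat h(Z)=\frac{\cZ\cdot\cZ}{[B:\bP^1]}-\frac{2d\,h(Z)-\si d^2}{\lr\ba}\,.$$
Summing over $Z$ and using~\eqref{Th_e}, we obtain the last identity.
\end{proof}

\section{Quasimap Setup}
\label{qm_sec}

\subsection{The wall-crossing formula}

The affine bicone over $\cX$ is a complete intersection in $\C^n\times\C^2$,
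because only the last equation involves the second factor.
The theory of stable quasimaps of~\cite{CKM} thus applies to~$\cX$.
Let $\QM_{1,0}(\cX,d)$ be the space of unmarked genus~1 stable quasimaps
of bidegree~$(d,0)$ and
$$G_\cX(q)\equiv\sum_{d\ge1}q^d\deg[\QM_{1,0}(\cX,d)]^\vir.$$
We define $G_X$ in the same way.
The part of the small $I$-function of $\cX$ in these bidegrees is
\begin{equation}\label{I_e}
\mathbb Y\equiv\sum_{d\ge0}q^d\,
\frac{\prod_{k=1}^l\prod_{r=1}^{a_kd}(a_kH+b_k\tau+r\hb)}{\prod_{r=1}^d(H+r\hb)^n}
=I_0\Big(1+\frac{D}{\hb}+O(\hb^{-2})\Big),
\end{equation}
where $D\equiv JH+K\tau$.

The wall-crossing theorem~\cite{Zh} states that in positive genus
the quasimap potential is obtained from the GW-potential by inserting
the polynomial part of $\hb\mathbb Y-\hb$, evaluated at $\hb=-\psi$,
at any number of additional marked points.
In our case, it reads
\begin{equation}\label{wc_e}
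G_\cX(q)=\sum_{(d,k)\ne(0,0)}\frac{q^d}{k!}\int_{[\M_{1,k}(\cX,d)]^\vir}
\prod_{i=1}^k\big((1-I_0)\psi_i+I_0\,\ev_i^*D\big).
\end{equation}

\begin{lmm}\label{wc_lmm}
With notation as above,
$$\sum_{d\ge1}E_dQ^d=24\,(2G_X-G_\cX)-\nu\log I_0-\eps J-\chi K.$$
\end{lmm}

\begin{proof}
Consider the terms of~\eqref{wc_e} of degree~$d$ with $j$ insertions of~$I_0D$.
If $(d,j)\ne(0,0)$, the dilaton relation shows that
the insertions of $(1-I_0)\psi$ together contribute the factor~$I_0^{-j}$.
By the divisor relation, the terms with $d>0$ then add up to $\sum_dN_1^d(\cX)Q^d$.
The terms with $d=0$ and $j>0$ add up to $-\frac1{24}\int_\cX D\,c_m(\cX)$.
Those with $d=j=0$ add up to
$$\frac{\chi(\cX)}{24}\sum_{k\ge1}\frac{(1-I_0)^k}k=-\frac{\chi(\cX)}{24}\log I_0.$$
The same argument applies to $X$. Thus,
\begin{align*}
24\sum_{d\ge1}N_1^d(\cX)Q^d&=24\,G_\cX+\chi(\cX)\log I_0+\int_\cX D\,c_m(\cX),\\
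24\sum_{d\ge1}N_1^d(X)Q^d&=24\,G_X+\chi\log I_0+J\int_XH\,c_{m-1}(X).
\end{align*}
Since $c_m(\cX)=c_m(T_\pi)+2\tau c_{m-1}(T_\pi)$,
$$\int_\cX D\,c_m(\cX)=\eps J+2J\int_XH\,c_{m-1}(X)+\chi K.$$
The claim is obtained by combining these three equations.
\end{proof}

\subsection{Proof of \eqref{E_e}}

In light of Lemma~\ref{wc_lmm}, it remains to establish the following.

\begin{prp}\label{bezout_prp}
The quasimap potentials satisfy $24\,(2G_X-G_\cX)=-c\log(1-\ba^\ba q)$.
\end{prp}

\begin{proof}
A point of $\QM\equiv\QM_{1,0}(\bP^{n-1},d)$ is a genus~1 curve~$C$ with
a degree~$d$ line bundle~$L$ and $n$ sections of~$L$.
By stability, $C$ is either smooth or a cycle of rational curves,
and $L$ has positive degree on each component.
Thus, $H^1(C,L^a)=0$ for all $a\ge1$.
It follows that $\QM$ is smooth of dimension~$nd$, as observed in~\cite{MOP},
and that the spaces $H^0(C,L^{a_k})$ form a vector bundle $V_k$ of rank~$a_kd$.

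A quasimap to $\bP^1$ of degree~0 is a constant map.
The space of quasimaps of bidegree $(d,0)$ to $\bP^{n-1}\times\bP^1$
is therefore $\QM\times\bP^1$, with obstruction bundle $\bE^*\otimes T\bP^1$.
The equations of $\cX$ cut out $\QM_{1,0}(\cX,d)$ by a section of
$V\equiv\bigoplus_kV_k\otimes\cO_{\bP^1}(b_k)$, compatibly with the obstruction theories.
Hence,
$$\deg[\QM_{1,0}(\cX,d)]^\vir=\int_{\QM\times\bP^1}(2\tau-\lambda)\,e(V),\qquad
\deg[\QM_{1,0}(X,d)]^\vir=\int_{\QM\times\bP^1}\tau\,e(V).$$
The coefficient of $q^d$ in $2G_X-G_\cX$ is thus the integral of $\lambda\,e(V)$.

The class $12\lambda$ is represented by a general fiber of the $j$-invariant on~$\QM$.
Let $C$ be the corresponding elliptic curve and $L$ a degree~$d$ line bundle on it.
The group $C\rtimes\{\pm1\}$ of automorphisms of the unmarked curve
acts transitively on $\mathrm{Pic}^d(C)$, with stabilizers of order~$2d^2$.
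Therefore,
$$\bP\big(H^0(C,L)^{\oplus n}\big)=\bP^{nd-1}$$
is a finite \'etale cover of this fiber of degree~$2d^2$.
The pullback of $V_k$ to this cover is $H^0(C,L^{a_k})\otimes\cO(a_k)$.
With $\xi$ denoting the hyperplane class,
$$24\int_{\QM\times\bP^1}\lambda\,e(V)
=\frac1{d^2}\int_{\bP^{nd-1}\times\bP^1}\prod_{k=1}^l(a_k\xi+b_k\tau)^{a_kd}
=\frac1{d^2}\,(\ba^\ba)^d\cdot a_ld\cdot\frac c{a_l}=\frac{c\,(\ba^\ba)^d}d\,.$$
Summing over $d$ completes the proof.
\end{proof}

\section{Some properties of the hypergeometric series $\mathbb Y$}
\label{hg_sec}

\subsection{A differential equation over the dual numbers}

Let $\Lambda\equiv\Q[\tau]/(\tau^2)$ and
$$R\equiv\Lambda[H]\big/\big(H^{m+1}-\si\tau H^m\big).$$
This ring is a free $\Lambda$-module with basis $1,H,\ldots,H^m$.
Since $H^{m+2}=0$ in~$R$ and $n\ge m+2$, it is a quotient of $H^*(\bP^{n-1}\times\bP^1)$.
The $\Lambda$-linear traces of the multiplications by $H$ and~$D$ are
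\begin{equation}\label{TrD_e}
\Tr H=\si\tau,\qquad \Tr D=\big(\si J+(m+1)K\big)\tau.
\end{equation}
We now view $\mathbb Y$ as an element of $R[\hb^{\pm1}][[q]]$ and set
$$\theta\equiv q\frac{\nd}{\nd q}\,,\qquad \cD\equiv H+\hb\theta.$$

\begin{lmm}\label{ode_lmm}
There exist $P_0,\ldots,P_{m-1}\in\Lambda[\hb][[q]]$ such that
$$\cD^{m+1}\mathbb Y=\sum_{p=0}^mP_p\,\cD^p\mathbb Y,\qquad\hbox{where}\quad
P_m\equiv\si\tau+\frac{\ba^\ba q}{1-\ba^\ba q}\Big(c\tau+\frac{m+1}2\hb\Big).$$
\end{lmm}

\begin{proof}
Let $Y_d$ be the coefficient of $q^d$ in~\eqref{I_e}.
For $d\ge1$, the element $x\equiv H+d\hb$ is invertible and
$$x^nY_d=Y_{d-1}\prod_{k=1}^l\prod_{r=1}^{a_k}\big(a_k(x-\hb)+b_k\tau+r\hb\big).$$
The factors with $r=a_k$ multiply to $\lr\ba x^{l-1}(x+\si\tau)$.
Since $\tau^2=0$,
$$x^n=x^{l-1}(x+\si\tau)\cdot x^m(x-\si\tau).$$
Canceling the unit $x^{l-1}(x+\si\tau)$, we obtain the coefficient of $q^d$ in
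$$\cD^m(\cD-\si\tau)\mathbb Y
=\lr\ba\,q\prod_{k=1}^l\prod_{r=1}^{a_k-1}\big(a_k\cD+b_k\tau+r\hb\big)\mathbb Y.$$
The constant term of this equation is the relation defining~$R$.
The operator on its right-hand side is
$$\ba^\ba q\Big(\cD^{m+1}+\big((c-\si)\tau+\tfrac{m+1}2\hb\big)\cD^m+\ldots\Big).$$
The lemma follows by solving for $\cD^{m+1}\mathbb Y$.
\end{proof}

\subsection{Behavior at the conifold point}

In this subsection, $m=3$ and $q\in[0,q_*)$, where $q_*\equiv1/\ba^\ba$.
Let $J_2$ be the coefficient of $H^2/\hb^2$ in $\mathbb Y/I_0$ at $\tau=0$,
and let $I_1\equiv1+\theta J$, so that $Q\frac{\nd}{\nd Q}=I_1^{-1}\theta$.

\begin{lmm}\label{conifold_lmm}
The functions $I_0,J,K,J_2$ are analytic on $[0,q_*)$ and have finite limits at~$q_*$.
Moreover, $I_0,I_1\ge1$ and $t_*\equiv\log\ba^\ba-J(q_*)>0$.
There exists $\kappa>0$ such that
$$I_1\sim\kappa t_*\ell,\qquad \theta K\sim\tfrac12c\kappa\ell^2,\qquad
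\theta\log I_0=O(\ell),\qquad \theta J_2=O(\ell)\qquad\hbox{as}~~q\to q_*.$$
\end{lmm}

\begin{proof}
Since $n-l=4$, Stirling's formula gives $\gamma_dq_*^d\sim\kappa_0d^{-2}$
for some $\kappa_0>0$.
For a sequence $w=(w_d)$, let
$$\lr w\equiv\frac1{I_0}\sum_{d\ge0}\gamma_dw_dq^d.$$
This is the mean of $w$ with respect to a probability measure, and
\begin{equation}\label{cov_e}
\theta\lr w=\lr{d\,w}-\lr d\lr w.
\end{equation}
Put $\kappa\equiv\kappa_0/I_0(q_*)$.
If $w_d=O(\log d)$, then $\lr w$ has a finite limit at~$q_*$.
Comparison with the series $\sum x^d/d$ and $\sum x^d(\log d)/d$ shows that
$$\lr{d\,w}=\kappa w_\infty\ell+o(\ell)\quad\hbox{if}~w_d\to w_\infty,\qquad\quad
\lr{d\,w}\sim\tfrac12\kappa\ell^2\quad\hbox{if}~w_d\sim\log d.$$
In particular, $\theta\log I_0=\lr d\sim\kappa\ell$.

We have $J=\lr u$ with $u_d\equiv\sum_ka_k(\mathsf H_{a_kd}-\mathsf H_d)$.
This sequence increases from $0$ to $\log\ba^\ba$, because
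$\sum_{r=1}^a\frac1{ad+r}\ge\frac1{d+1}$.
Thus, $t_*>0$, and the covariance~\eqref{cov_e} is nonnegative for $w=u$.
This gives $I_1\ge1$ and $I_1\sim\kappa t_*\ell$.
The function $K$ is the mean of $c\,\mathsf H_{a_ld}\sim c\log d$.
The function $J_2$ is the mean of the convergent sequence
$$\frac12\bigg(u_d^2-\sum_{k=1}^l\sum_{r=1}^{a_kd}\frac{a_k^2}{r^2}
+\sum_{r=1}^d\frac n{r^2}\bigg).$$
The remaining claims now follow from~\eqref{cov_e}.
\end{proof}

\section{Computation of the heights}
\label{trace_sec}

\subsection{The genus zero generating functions}

Let $\cV_d\to\M_{0,2}(\bP^{n-1},d)\times\bP^1$ be the vector bundle with fibers
$$\bigoplus_{k=1}^lH^0\big(C,f^*\cO(a_k)\big)\otimes\cO_{\bP^1}(b_k).$$
Its Euler class is the pushforward of $[\M_{0,2}(\cX,d)]^\vir$.
Let $\cV_d'\subset\cV_d$ be the subbundle of the sections that vanish at the first marked point.
We define $\Lambda$-linear operators on $H^*(\bP^{n-1}\times\bP^1)$ by
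$$A(\alpha)\equiv\sum_{d\ge1}Q^d\,\ev_{1*}\big(e(\cV_d')\,\ev_2^*\alpha\big),\qquad
\bS(\alpha)\equiv\alpha+\sum_{d\ge1}Q^d\,
\ev_{1*}\bigg(\frac{e(\cV_d')\,\ev_2^*\alpha}{\hb-\psi_1}\bigg).$$
The operator $A$ raises the complex degree by~1.
The quantum differential equation and the mirror theorem
\cite[Section~6 and Theorem~11.8]{Gi} state that
\begin{equation}\label{Gi_e}
\Big(H+\hb Q\frac{\nd}{\nd Q}\Big)\bS(\alpha)
=\bS\Big(H\alpha+Q\frac{\nd A}{\nd Q}\alpha\Big),\qquad
\mathbb Y=I_0\,e^{D/\hb}\,\bS(1).
\end{equation}
These identities are proved in~\cite{Gi} with independent equivariant weights
on the summands~$\cO(a_k)$. They are polynomial in the weights,
which we have specialized to~$b_k\tau$.

\begin{lmm}\label{descend_lmm}
The operators $A$ and $\bS$ descend to~$R$, and on $R$
$$\Tr A=\tau\sum_{d\ge1}T_dQ^d.$$
\end{lmm}

\begin{proof}
Consider the $\Lambda$-valued pairing
$(\alpha,\beta)\equiv\pi_*(\alpha\beta|_\cX)$ on $H^*(\bP^{n-1}\times\bP^1)$.
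The value of $(H^i,H^j)$ is $\lr\ba$ if $i+j=m$, is $\lr\ba\si\tau$ if $i+j=m+1$,
and is~0 otherwise.
The ideal generated by $H^{m+1}-\si\tau H^m$ thus lies in the radical,
and the induced pairing on $R$ is perfect.
The basis dual to $1,H,\ldots,H^m$ consists of the elements
$$\frac1{\lr\ba}\big(H^{m-i}-\si\tau H^{m-1-i}\big),\qquad 0\le i\le m,$$
with the second term omitted if $i=m$.

The element $(A\alpha,\beta)$ is the pushforward to $\bP^1$ of
$\sum_dQ^de(\cV_d)\,\ev_1^*\beta\,\ev_2^*\alpha$.
It is symmetric in $\alpha$ and~$\beta$, and so $A$ preserves the radical.
Evaluating the trace with the above pair of bases gives the insertion $\delta$
of~\eqref{dfn_e}.

By the first equation in~\eqref{Gi_e}, the coefficients of $\bS$ and~$A$ satisfy
$$(d\hb+\mathrm{ad}_H)\,\bS_d=\sum_{i=1}^di\,\bS_{d-i}A_i.$$
Since $\mathrm{ad}_H$ is nilpotent, each $\bS_d$ lies in the $\Q[\hb^{-1}]$-algebra
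generated by $H$ and the operators~$A_i$.
Thus, $\bS$ preserves the radical as well.
\end{proof}

\subsection{Proof of \eqref{T_e}}

Let
$$M\equiv H+\theta(D+A)\in\mathrm{End}_\Lambda(R)[[q]],\qquad \nabla\equiv\hb\theta+M.$$
Since $\theta=(1+\theta J)Q\frac{\nd}{\nd Q}$ and $\tau$ is a scalar,
the first equation in~\eqref{Gi_e} gives
$$\cD\circ e^{D/\hb}\bS=e^{D/\hb}\bS\circ\nabla.$$
Set $v_p\equiv\nabla^p(I_0)\in R[\hb][[q]]$.
By the second equation in~\eqref{Gi_e}, $\cD^p\mathbb Y=e^{D/\hb}\bS(v_p)$.
The operator $e^{D/\hb}\bS$ is invertible, and so Lemma~\ref{ode_lmm} implies that
\begin{equation}\label{v_e}
v_{m+1}=\sum_{p=0}^mP_p\,v_p.
\end{equation}

Let $W$ be the determinant of $v_0,\ldots,v_m$ with respect to the basis $1,H,\ldots,H^m$.
If $H$, $\tau$, and $\hb$ are assigned degree~1, then $v_p$ is homogeneous of degree~$p$.
Thus, $W\in\Lambda[\hb][[q]]$ has degree~0 and so lies in~$\Q[[q]]$.
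Its constant term is~1, because $v_p=H^p$ modulo~$q$.
By~\eqref{v_e},
$$\hb\,\theta W+(\Tr M)\,W=\sum_{p=0}^m\det(v_0,\ldots,\nabla v_p,\ldots,v_m)=P_mW.$$
Neither $M$ nor $W$ involves~$\hb$. Setting $\hb=0$, we find that
$$\Tr M=\si\tau+c\tau\frac{\ba^\ba q}{1-\ba^\ba q}\,.$$
Subtracting $\Tr H=\si\tau$ and integrating gives
$$\Tr D+\Tr A=-c\tau\log(1-\ba^\ba q).$$
Along with~\eqref{TrD_e} and Lemma~\ref{descend_lmm}, this establishes~\eqref{T_e}
and completes the proof of Theorem~\ref{main_thm}.

\subsection{Proof of Theorem~\ref{growth_thm} and Corollary~\ref{growth_crl}}

By Lemma~\ref{conifold_lmm}, $\theta\log Q=I_1\ge1$ on $(0,q_*)$ and
$Q$ tends to $Q_*\equiv e^{-t_*}<1$.
This proves the claim about the mirror map.
At $\tau=0$, the coefficient of $H^2/\hb^2$ in the second equation in~\eqref{Gi_e} gives
$$\sum_{d\ge1}d\,N_dQ^d=\lr\ba\big(J_2-\tfrac12J^2\big).$$
Applying $I_1^{-1}\theta$ and using Lemma~\ref{conifold_lmm},
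we find that $\sum_dd^2N_dQ^d$ continues to a bounded analytic function on $[0,Q_*)$.
By~\eqref{Th_e} and~\eqref{T_e},
$$2\sum_{d\ge1}d\,h_dQ^d=\lr\ba\big(c\ell-\si J-4K\big)+\si\sum_{d\ge1}d^2N_dQ^d
=c\lr\ba\ell+O(1).$$
By~\eqref{hat_e} and Lemma~\ref{conifold_lmm},
$$\sum_{d\ge1}d\,\hat h_dQ^d=(4-\chi)\frac{\theta K}{I_1}+O(1)
\sim\frac{c\,(4-\chi)}{2t_*}\,\ell;$$
here $4-\chi=\dim H^3(X;\Q)>0$. This proves Theorem~\ref{growth_thm}.

Suppose that $N_d\ge0$ for all~$d$.
By Pringsheim's theorem, the series $\sum_dd^2N_dQ^d$ then converges on $[0,Q_*)$,
and its sum is bounded there.
If $h_d$ or $\hat h_d$ were $O(dN_d)$, the corresponding series in
Theorem~\ref{growth_thm} would also converge on $[0,Q_*)$ to a bounded function,
contrary to that theorem.

Finally, suppose that $(\mathrm F_d)$ holds for all $d$ and that $\mu(Z)\ge0$ for all~$Z$.
Then $N_d\ge0$.
The naive height is additive, and it is nonnegative on effective cycles because $H$ is nef.
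A bound $h(C)\le C_0\deg C$ for all irreducible rational curves
would thus give $0\le h_d\le C_0\,dN_d$ by Lemma~\ref{height_lmm},
which has just been excluded.
This proves Corollary~\ref{growth_crl}.

\begin{thebibliography}{CDGP}

\bibitem[Be]{Be} A.~Beilinson, {\it Height pairing between algebraic cycles},
Lecture Notes in Math.~1289, Springer, 1987, 1--25.

\bibitem[BCOV]{BCOV} M.~Bershadsky, S.~Cecotti, H.~Ooguri, and C.~Vafa,
{\it Holomorphic anomalies in topological field theories},
Nucl.\ Phys.\ B405 (1993), 279--304.

\bibitem[Bl]{Bl} S.~Bloch, {\it Height pairings for algebraic cycles},
J.~Pure Appl.\ Algebra 34 (1984), 119--145.

\bibitem[CDGP]{CDGP} P.~Candelas, X.~de~la~Ossa, P.~Green, and L.~Parkes,
{\it A pair of Calabi-Yau manifolds as an exactly soluble superconformal theory},
Nucl.\ Phys.\ B359 (1991), 21--74.

\bibitem[CK]{CK} I.~Ciocan-Fontanine and B.~Kim,
{\it Quasimap wall-crossings and mirror symmetry}, Publ.\ Math.\ IH\'ES 131 (2020), 201--260.

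\bibitem[CKM]{CKM} I.~Ciocan-Fontanine, B.~Kim, and D.~Maulik,
{\it Stable quasimaps to GIT quotients}, J.~Geom.\ Phys.\ 75 (2014), 17--47.

\bibitem[Gi]{Gi} A.~Givental, {\it Equivariant Gromov-Witten invariants},
IMRN 1996, no.~13, 613--663.

\bibitem[GZZ]{GZZ} S.~Guo, Q.~Zhang, and Y.~Zhou,
{\it Wall-crossing formula and genus-one Virasoro conjecture for Fano complete intersections},
arXiv:2608.29870.

\bibitem[KL]{KL} B.~Kim and H.~Lho, {\it Mirror theorem for elliptic quasimap invariants},
Geom.\ Topol.\ 22 (2018), 1459--1481.

\bibitem[KP]{KP} A.~Klemm and R.~Pandharipande,
{\it Enumerative geometry of Calabi-Yau 4-folds}, Comm.\ Math.\ Phys.\ 281 (2008), 621--653.

\bibitem[Lho]{Lho} H.~Lho, {\it Gromov-Witten invariants of Calabi-Yau fibrations},
preprint, 2019.

\bibitem[LLY]{LLY} B.~Lian, K.~Liu, and S.-T.~Yau, {\it Mirror principle~I},
Asian J.~Math.\ 1 (1997), 729--763.

\bibitem[MOP]{MOP} A.~Marian, D.~Oprea, and R.~Pandharipande,
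{\it The moduli space of stable quotients}, Geom.\ Topol.\ 15 (2011), 1651--1706.

\bibitem[MP]{MP} D.~Maulik and R.~Pandharipande,
{\it Gromov-Witten theory and Noether-Lefschetz theory},
Clay Math.\ Proc.\ 18 (2013), 469--507.

\bibitem[Po]{Po} A.~Popa,
{\it The genus one Gromov-Witten invariants of Calabi-Yau complete intersections},
Trans.\ AMS 365 (2013), 1149--1181.

\bibitem[Zh]{Zh} Y.~Zhou, {\it Quasimap wall-crossing for GIT quotients},
Invent.\ Math.\ 227 (2022), 581--660.

\bibitem[Z]{Z} A.~Zinger,
{\it The reduced genus~1 Gromov-Witten invariants of Calabi-Yau hypersurfaces},
J.~AMS 22 (2009), 691--737.

\end{thebibliography}

\end{document}
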